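\documentclass{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\DeclareMathOperator{\stb}{sb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The affine line is a zero divisor: a short proof]
{A short proof that the class of the affine line is a zero divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Borisov's theorem that the class of the affine line
is a zero divisor in the Grothendieck ring of complex varieties. It consists
of counting boundary divisors for two open embeddings of a torus bundle into
a projective bundle over a curve.
\end{abstract}

\maketitle

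\section{Introduction}
Let $K_0(Var/\CC)$ be the Grothendieck ring of complex varieties. It has a
generator $[Z]$ for each isomorphism class of varieties, irreducible or not,
and a relation $[Z]=[U]+[Z\setminus U]$ for each open subset $U\subseteq Z$.
Multiplication is given by $[Z][Z']=[Z\times Z']$, and we write $L=[\CC^1]$.

\medskip
Our purpose is to give a simple proof of the following theorem of Borisov
\cite{Borisov}.

\bigskip
{\bf Theorem \ref{main}.}
There is a nonzero element $a\in K_0(Var/\CC)$ with $La=0$.

\bigskip
The theorem says that inverting $L$, as one does in motivic integration,
loses information. It also refutes a hypothesis of Galkin and Shinder
\cite{GSh} in their work on rationality of cubic fourfolds. Our example
recovers the other result of \cite{Borisov} as well, namely the negative answer
to the cut-and-paste question \cite[Question 1.2]{LL}.

\bigskip
{\bf Theorem \ref{cut}.}
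Two varieties with the same class in $K_0(Var/\CC)$ need not be piecewise
isomorphic.

\bigskip
Borisov used the Pfaffian and Grassmannian Calabi--Yau threefolds, and his
relation was sharpened by Martin \cite{Martin}. Later proofs use threefolds in
$G_2$-Grassmannians \cite{IMOU}, K3 surfaces \cite{HL,KS}, or genus one
fibrations \cite{SZ}. Each rests on a special pair of varieties, and each needs
a separate argument, for instance with Picard groups or periods, to show that
the two are not birational.

\medskip
The work closest to ours is a recent preprint of Ganz \cite{Ganz}, which we know
through the account of Becerra and Lupercio \cite[Section 2]{BL}. Ganz combines
isogenies at two different primes into an isomorphism of permutation lattices,
and hence of twisted tori. The classes of these tori are then expanded
recursively as polynomials in $L$ over the Burnside ring, and compared by
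means of their marks at all subgroups. The outcome is a relation divisible by
$L$, which was used to construct nilpotent and torsion classes. Applied to a
cover of curves and combined with \cite{LL}, it also gives Theorem \ref{main}.
The use of such tori, and the device of two primes, are due to Ganz.

\medskip
The point of this note is that the classes of the tori need not be computed at
all. We use one invertible integer matrix twice. As a linear map, it identifies
two projective bundles $X_A$ and $X_B$ over a curve $C$. As a monomial map, it
identifies two open subsets $T_A\subset X_A$ and $T_B\subset X_B$. Factoring
the second identification into blowups and blowdowns gives
$$
0=[X_A]-[X_B]=La,
$$
and $a$ can be read off modulo $L$ from the boundary divisors. Fifteen of these
are stably birational to $C$ on one side and eleven on the other, so $a\neq 0$.
The matrix is a sum of two finite Fourier transforms, and it is invertible
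because $9-8=1$.

\medskip
This way of keeping track of divisors is the motivic invariant of birational
maps of Lin, Shinder and Zimmermann \cite{LSZ,LS}, taken up to stable birational
equivalence. The case of one blowup and one blowdown underlies \cite{HL}. We
prove the little that we need of it. Beyond textbook facts we quote only the
theorem of Larsen and Lunts, as \cite{Borisov} does, and the weak factorization
theorem on which that theorem already rests.

\section{The construction}
\subsection{Two finite sets with the same permutation lattice}
Let $U=\FF_2^3$ and $V=\FF_3^2$, with dual spaces $U^\vee$ and $V^\vee$. Fix
nonzero vectors $u_0\in U$ and $v_0\in V$, and let $G\subset GL(U)\times GL(V)$
be the product of their stabilizers.

\begin{definition}
Consider the $G$-sets
$$
A_0=(U\times V)\sqcup(U^\vee\times V^\vee),\qquad
B_0=(U^\vee\times V)\sqcup(U\times V^\vee),
$$
and put $A=A_0\sqcup A_0$ and $B=B_0\sqcup B_0$.
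\end{definition}

\begin{proposition}\label{lattice}
The $G$-modules $\ZZ[A]$ and $\ZZ[B]$ are isomorphic.
\end{proposition}

\begin{proof}
Let $\omega=e^{2\pi i/3}$ and $R=\ZZ[\omega]$. Consider the $R$-valued functions
on
$$
A_0\sqcup B_0=(U\sqcup U^\vee)\times(V\sqcup V^\vee).
$$
Let $F_2$ be the Fourier transform in the first variable, with kernel
$(-1)^{\xi(u)}$ both from $U$ to $U^\vee$ and back. Let $F_3$ be the Fourier
transform in the second variable, with kernel $\omega^{\eta(v)}$ from $V$ to
$V^\vee$ and kernel $\omega^{-\eta(v)}$ back. These operators commute with $G$
and with each other. Fourier inversion gives $F_2^2=8$ and $F_3^2=9$, so
$$
(F_3+F_2)(F_3-F_2)=(F_3-F_2)(F_3+F_2)=1.
$$
Each of $F_2$ and $F_3$ maps $R^{A_0}$ to $R^{B_0}$ and $R^{B_0}$ to $R^{A_0}$.
Therefore $F_3+F_2$ is an isomorphism of $G$-modules $R^{A_0}\to R^{B_0}$. Since
$R=\ZZ\oplus\ZZ\omega$, these modules are $\ZZ[A]$ and $\ZZ[B]$.
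\end{proof}

\begin{proposition}\label{fixed}
The group $G$ has $14$ fixed points on $A$ and $10$ on $B$.
\end{proposition}

\begin{proof}
In each of $U$ and $V$, the group fixes the multiples of the chosen vector and
permutes the other six vectors transitively. So it has two fixed points on $U$
and three on $V$. An invariant linear form is constant on those six vectors.
It must then be zero, because the fibers of a nonzero form have only four
or three elements. Thus $A_0$ has $2\cdot3+1\cdot1=7$ fixed points, and $B_0$ has
$1\cdot3+2\cdot1=5$.
\end{proof}

\begin{remark}
Comparing a finite vector space with its dual is a classical source of equal
permutation characters, see \cite{Perlis}. Non-isomorphic $G$-sets with
isomorphic integral permutation modules have also long been known, see
\cite{Scott}. The pair above is chosen because it is quick to check.
\end{remark}

\subsection{Projective bundles and their boundary divisors}
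Choose generators $\gamma_1,\dots,\gamma_g$ of $G$ with $g\geq2$, and a smooth
connected projective curve $C$ of genus $g$. The fundamental group
$\pi_1(C)=\langle \alpha_i,\beta_i\mid\prod_i[\alpha_i,\beta_i]\rangle$ maps
onto $G$ by $\alpha_i\mapsto\gamma_i$, $\beta_i\mapsto1$. This gives a connected
unramified Galois cover $\tilde C\to C$ with group $G$.

\begin{definition}
For a nonempty finite $G$-set $S$, let $G$ act on $\CC^S$ by permuting
coordinates, and define
$$
X_S=\big(\tilde C\times\PP(\CC^S\oplus\CC)\big)/G,\qquad
T_S=\big(\tilde C\times(\CC^*)^S\big)/G.
$$
Here $G$ acts diagonally on the products and trivially on the summand $\CC$.
\end{definition}

The diagonal action is free, so $X_S$ is a smooth connected projective variety.
It contains $T_S$ as the open subset where no homogeneous coordinate vanishes.

\begin{proposition}\label{twice}
There are isomorphisms $X_A\cong X_B$ and $T_A\cong T_B$.
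\end{proposition}

\begin{proof}
Apply $\mathrm{Hom}(-,\CC)$ and $\mathrm{Hom}(-,\CC^*)$ to the isomorphism of
Proposition \ref{lattice}. We get a linear isomorphism $\CC^A\cong\CC^B$ and a
monomial isomorphism $(\CC^*)^A\cong(\CC^*)^B$. Both are $G$-equivariant, so they
induce isomorphisms of the quotients.
\end{proof}

We now compare the complements of $T_A$ and $T_B$. Recall that irreducible
varieties $Z$ and $Z'$ are stably birational if $Z\times\PP^k$ and
$Z'\times\PP^l$ are birational for some $k$ and $l$. Write $\langle Z\rangle$ for
the equivalence class of $Z$, and $\ZZ[SB]$ for the free abelian group on these
classes. Stably birational smooth projective curves have the same genus, since
$h^0(\Omega^1)$ is a birational invariant of smooth projective varieties and is
unchanged by a factor $\PP^k$.

\begin{definition}
For a dense open subset $T$ of a smooth connected projective variety $X$, put
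$$
\partial(X,T)=\sum_D\langle D\rangle\in\ZZ[SB],
$$
where $D$ runs over the prime divisors of $X$ contained in $X\setminus T$.
\end{definition}

\begin{proposition}\label{count}
The coefficient of $\langle C\rangle$ in $\partial(X_S,T_S)$ is $|S^G|+1$. In
particular, it is $15$ for $S=A$ and $11$ for $S=B$.
\end{proposition}

\begin{proof}
Index the homogeneous coordinates $x_s$ by $S_+=S\sqcup\{\infty\}$. The preimage
of $X_S\setminus T_S$ in $\tilde C\times\PP(\CC^{S_+})$ is the union of the prime
divisors $D_s=\{x_s=0\}$, which $G$ permutes as it does $S_+$. Hence the
components of $X_S\setminus T_S$ are the images of the $D_s$, one for each orbit
in $S_+$.

Let $G_s$ be the stabilizer of $s$. A general point of $D_s$ lies on no other
$D_t$, so the image of $D_s$ is birational to $D_s/G_s$. Since $G_s$ acts freely
on $\tilde C$, the quotient $(\tilde C\times\CC^{S_+\setminus\{s\}})/G_s$ is a
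vector bundle on $\tilde C/G_s$, and $D_s/G_s$ is its projectivization. The
orbit of $s$ therefore contributes $\langle\tilde C/G_s\rangle$. If $s$ is fixed,
this is $\langle C\rangle$. Otherwise it is a different class, because
$\tilde C/G_s$ has genus $1+[G:G_s](g-1)>g$. The values for $A$ and $B$ follow
from Proposition \ref{fixed}.
\end{proof}

\subsection{Main theorem}
Here are the two results that we quote.
\begin{itemize}
\item {\it Weak factorization} \cite[Theorem 0.1.1]{AKMW}. Let $X$ and $Y$ be
smooth connected projective varieties which contain the same variety $T$ as a
dense open subset. Then $X$ and $Y$ are joined by a finite chain of smooth
projective varieties containing $T$, in which each step is the blowup of a
smooth irreducible center disjoint from $T$, or the inverse of such a blowup.
\item {\it The Larsen--Lunts map} \cite[Theorem 2.3]{LL}. There is an additive map
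$\stb\colon K_0(Var/\CC)\to\ZZ[SB]$ with $\stb([Z])=\langle Z\rangle$ for every
smooth connected projective variety $Z$.
\end{itemize}

\begin{proposition}\label{divide}
Let $X$, $Y$ and $T$ be as in the weak factorization theorem. Then there is an
element $a\in K_0(Var/\CC)$ such that
$$
[X]-[Y]=La,\qquad \stb(a)=\partial(X,T)-\partial(Y,T).
$$
\end{proposition}

\begin{proof}
Both equalities can be summed along a chain, and exchanging $X$ and $Y$ replaces
$a$ by $-a$. So we may assume that $X$ is the blowup of $Y$ along a smooth
irreducible center $W\subset Y\setminus T$ of codimension $c\geq2$. The
exceptional divisor $E$ is a Zariski locally trivial $\PP^{c-1}$-bundle over $W$,
so
$$
[X]-[Y]=[E]-[W]=L\,[W\times\PP^{c-2}].
$$
The prime divisors in $X\setminus T$ are $E$ and the strict transforms of the
prime divisors in $Y\setminus T$. Each strict transform is birational to its
image, so
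$$
\partial(X,T)-\partial(Y,T)=\langle E\rangle=\langle W\times\PP^{c-2}\rangle.
$$
Thus $a=[W\times\PP^{c-2}]$ has the required properties.
\end{proof}

\begin{theorem}\label{main}
There is a nonzero element $a\in K_0(Var/\CC)$ with $La=0$.
\end{theorem}

\begin{proof}
Identify $T_A$ with $T_B$ by Proposition \ref{twice}, and apply Proposition
\ref{divide} to $X_A$ and $X_B$. These two varieties are isomorphic, so the
resulting element satisfies $La=[X_A]-[X_B]=0$. By Proposition \ref{count}, the
coefficient of $\langle C\rangle$ in $\stb(a)$ is $15-11=4$. Hence $a\neq0$.
\end{proof}

Two varieties are called piecewise isomorphic if they have finite partitions
into locally closed subvarieties whose pieces are isomorphic in pairs. The
next proof uses neither of the two quoted results.

\begin{theorem}\label{cut}
Two varieties with the same class in $K_0(Var/\CC)$ need not be piecewise
isomorphic.
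\end{theorem}

\begin{proof}
By Proposition \ref{twice}, the reducible divisors $X_A\setminus T_A$ and
$X_B\setminus T_B$ have the same class and the same dimension. A piecewise
isomorphism would match the generic points of their components, so these
components would be birational in pairs. We would then have
$\partial(X_A,T_A)=\partial(X_B,T_B)$, contrary to Proposition \ref{count}.
\end{proof}

\begin{remark}
As in \cite{Borisov}, one may replace $\CC$ by any field of characteristic zero.
The two quoted results remain valid, see \cite{AKMW,Bittner}, and $\omega$ was
used only to produce an integer matrix. It remains to find $\tilde C$ over $\QQ$.
Let $P$ be the projectivized regular representation of $G$, and let $C$ be a
general one-dimensional linear section of $P/G$ in some projective embedding.
The points of $P$ with nontrivial stabilizer form a subset of codimension at
least two, so $C$ is smooth and its preimage $\tilde C\subset P$ is an unramified
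cover of it. The curve $\tilde C$ is a complete intersection, hence geometrically
connected. Finally, $C$ has genus at least two because $G$ is not abelian.
\end{remark}

\end{document}
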